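\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Latin cubes from arbitrary lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We study the Dinitz problem in higher dimensions. We prove that for every
$d$ there is a constant $C$ such that if each cell of a $d$-dimensional
$n\times\dots\times n$ array has an arbitrary list of $n+C\log^4 n$ symbols,
then one can choose a symbol from every list so that no symbol is repeated in
any line. The best previous bound, due to Molloy and Reed, was
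$n+O(n^{1-1/d}\log^4 n)$, and $n$ symbols are not enough when $d\geq 3$.
We also prove that lists of size $k\geq n+C\log^{10}n$ can be split into $k$
disjoint such choices. For $d=2$ this solves the packing version of the Dinitz
problem up to a polylogarithmic additive error.

\section{Introduction}

Suppose that every cell of an $n\times n$ array is given a list of $n$ symbols.
Dinitz asked (see \cite{ERT}) whether one can always pick a symbol from each
list so that no symbol is repeated in a row or a column. Janssen \cite{Janssen}
showed that lists of $n+1$ symbols are enough, and Galvin \cite{Galvin} answered
the question in the affirmative. In this paper we show that the same holds in
every dimension, once the lists are longer by a polylogarithmic number of symbols.

To state this precisely, let a {\em cube} of order $n$ and dimension $d$ be an
array whose cells are the elements of $[n]^d$. A {\em line of direction $j$} is
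a set of $n$ cells that agree in all coordinates except the $j$th. Suppose that
each cell $x$ has a list $L(x)$ of symbols. An {\em $L$-filling} places a symbol
from $L(x)$ in every cell $x$, with no symbol occurring twice in a line; in a
{\em partial $L$-filling} some cells may be empty. When $d=3$ and all lists
equal $[n]$, the $L$-fillings are the Latin cubes of order $n$.

Casselgren, Markstr\"om and Pham \cite{CMP} studied Latin cubes with forbidden
entries. They proved that if $d=3$ and $n$ is a large power of $2$, then there
is an $L$-filling whenever the lists arise from $[n]$ by forbidding at most
$\gamma n$ symbols in each cell, and each symbol at most $\gamma n$ times in
each line; here $\gamma>0$ is a small constant. Casselgren and Pham \cite{CP}
extended this to large even $n$.

For arbitrary lists, the direct analogue of Galvin's theorem is false. Call two
fillings {\em disjoint} if they differ in every cell. For each $n\geq2$, Cambie,
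Cames van Batenburg, Davies and Kang \cite[Proposition 25]{CCDK2} found lists of
size $n$ on the $n\times n$ array that do not admit $n$ pairwise disjoint
fillings, and a stack of $n$ copies of this array has no filling. In the other
direction, a theorem of Kahn \cite{Kahn} shows that lists of size $n+o(n)$
suffice for fixed $d$, and Molloy and Reed \cite{MR} improved this to
$n+O(n^{1-1/d}\log^4n)$. To our knowledge this has remained the best bound.
Both proofs use the semi-random method, for which the exponent $1-1/d$ is a
natural barrier; see Gould and Kelly \cite{GK}. Our main result removes the
power of $n$ from the error term.

\begin{theorem}\label{main}
For every $d\geq2$ there is a constant $C$ such that the following holds. If
every cell $x$ of a cube of order $n\geq2$ and dimension $d$ has a list $L(x)$
of at least $n+C\log^4n$ symbols, then the cube has an $L$-filling.
\end{theorem}

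For forbidden entries this has the following consequence. If at most $m$ symbols
of $[n]$ are forbidden in each cell, with no restriction on $m$ or on the lines,
then some partial Latin cube avoids the forbidden entries and has at most
$m+\lceil C\log^4n\rceil$ empty cells in each line. Indeed, add that many new
symbols to all lists, apply the theorem, and erase the new symbols. The term $m$
is needed when the same $m$ symbols are forbidden everywhere.

Cambie et al.\ \cite{CCDK1,CCDK2} also posed a packing version of the Dinitz
problem: for which $k$ do lists of size $k$ on the $n\times n$ array always
admit $k$ pairwise disjoint fillings? They conjectured that $k=n+1$ is enough.
A recent general theorem of Zhang \cite{Zhang}, in terms of the maximum degree,
gives the bound $(2+o(1))n$. We determine the answer up to a polylogarithmic
term, again in every dimension.

\begin{theorem}\label{packing}
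For every $d\geq2$ there is a constant $C$ such that the following holds. If
every cell $x$ of a cube of order $n\geq2$ and dimension $d$ has a list $L(x)$
of $k\geq n+C\log^{10}n$ symbols, then the cube has $k$ pairwise disjoint
$L$-fillings.
\end{theorem}

We have not tried to minimize the exponents $4$ and $10$. Our method loses at
least a logarithm, so it settles neither the exact conjecture of \cite{CCDK2}
nor the following question.

\begin{problem}
Let $d\geq3$ and let $n$ be large. Do lists of size $n+1$ always admit a filling?
\end{problem}

In graph terms, our theorems say that for fixed $d$ the list chromatic number
and the list packing number of the Hamming graph $K_n^{\square d}$ are both
$n+(\log n)^{O(1)}$.

Section 2 contains definitions and some preparatory observations. We prove
Theorem~\ref{main} in Section 3 and Theorem~\ref{packing} in Section 4.

\section{Definitions and properties of levels}

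In this section we describe fillings as matchings in a hypergraph, and give each
vertex of this hypergraph a level and a place in an ordering.

Until the last paragraph of Section 3, we assume that $n$ is large and coprime
to $d!$, that the set of cells is $\Z_n^d$, and that every list has exactly $n$
symbols. In total there are then at most $n^{d+1}$ symbols. Logarithms are
natural, and constants depend only on $d$ unless we say otherwise.

\begin{definition}
An {\em entry} is a pair $(x,c)$ of a cell and a symbol; it is {\em admissible}
if $c\in L(x)$. A {\em slot} is a pair $(\ell,c)$ of a line and a symbol. The
vertices of the hypergraph $H_L$ are the cells and the slots. Its edges are the
admissible entries, where $(x,c)$ consists of $x$ and the $d$ slots $(\ell,c)$
with $x\in\ell$.
\end{definition}

The matchings of $H_L$ are the partial $L$-fillings. Moreover, $H_L$ is
{\em linear}: two distinct edges share at most one vertex.

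We shall map the entries to the plane $\Z_n^2$. For $p=(p_1,p_2)$, put
$$\lambda_0(p)=p_1\qquad\text{and}\qquad \lambda_j(p)=p_2-jp_1\quad(1\leq j\leq d).$$

\begin{definition}
A {\em fibre of type $j$} is a set $\{p\in\Z_n^2:\lambda_j(p)=a\}$, where $a$ is
an integer with $|a|<n/2$. The {\em level} of this fibre is $1+|a|$.
\end{definition}

Since $n$ is coprime to $d!$, we have the following.

\begin{property}\label{fibres}
Two fibres of different types have exactly one common point. Among the fibres of
one type, at most $2m$ have level at most $m$, and the reciprocals of the levels
have sum $O(\log n)$.
\end{property}

Given $\kappa\geq1$, call a point {\em balanced} if the levels of the $d+1$
fibres through it are within a factor $\kappa$ of one another. Given also a
partition of the fibres into linearly ordered classes, call a point of a fibre
$f$ a {\em leading point of $f$} if it is balanced and the other $d$ fibres
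through it belong to later classes than $f$.

\begin{property}\label{order}
There are constants $\kappa\geq1$ and $\eta>0$, and a partition of the fibres
into $O(\log n)$ ordered classes, each consisting of fibres of one type, such
that every fibre of sufficiently large level $m$ has at least $\eta m$ leading
points.
\end{property}

\begin{proof}
On $\mathbb R^2$ we have $\lambda_j(p)=\sqrt{1+j^2}\,\langle u_j,p\rangle$, where
$u_0,\dots,u_d$ are pairwise non-parallel unit vectors. Choose $\theta<1$ with
$|\langle u_j,u_l\rangle|<\theta$ for all $j\neq l$. Let the {\em height} of the
fibre $\lambda_j=a$ be $|a|/\sqrt{1+j^2}$. Two fibres belong to the same class if
they have the same type and their heights are both zero or lie in the same
interval $(\theta^{i+1},\theta^i]$, $i\in\Z$. Order the classes by decreasing
interval, with height zero last, and break ties by type.

Consider the fibre $\lambda_j=a$, of height $h$ and large level $m$. The real
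line $\lambda_j=a$ passes through $hu_j$ or $-hu_j$. Hence it contains a segment
of length $\Omega(m)$ on which $|\langle u_l,p\rangle|\leq\theta h$ for all
$l\neq j$. The integer points of the line are spaced $\sqrt{1+j^2}$ apart. So,
for a small constant $\eta\leq 1/4$, the segment contains
$\lceil2\eta m\rceil$ consecutive integer points, and these are distinct modulo
$n$. Reduction modulo $n$ does not increase absolute values. Thus the other
fibres through these points have height at most $\theta h$; they belong to later
classes and have level at most $2dm$. By Property~\ref{fibres}, at most $\eta m$
of the points lie on a fibre of level at most $\eta m/(2d)$. The remaining points
are balanced if $\kappa=4d^2/\eta$.
\end{proof}

Fix these constants and classes, and put $\epsilon=2^{-d-2}$ and
$\alpha=\epsilon/(2\kappa)$. For a balanced point $p$, let $w(p)$ be $\alpha$
divided by the largest level of a fibre through $p$. For all other points, let
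$w(p)=0$. A fibre of level $m$ has at most $2\kappa m$ balanced points, by
Property~\ref{fibres}, which gives the following.

\begin{property}\label{wsum}
On a fibre of level $m$, we have $\alpha/(\kappa m)\leq w(p)\leq\alpha/m$ at
every balanced point, and the sum of $w$ is at most $\epsilon$.
\end{property}

Give every symbol $c$ a {\em label} $\omega(c)\in\Z_n$, to be chosen below, and set
$$p(x,c)=\Big(\sum_{j=1}^d x_j,\ \ \omega(c)+\sum_{j=1}^d jx_j\Big),
\qquad w(x,c)=w(p(x,c)).$$
For a fixed cell $x$, all points $p(x,c)$ lie on one fibre of type $0$, which we
associate with $x$. When $x$ runs through a line $\ell$ of direction $j$, the
point $p(x,c)$ runs through a fibre of type $j$, which we associate with the slot
$(\ell,c)$.

\begin{definition}
The {\em level} $m(v)$ and the {\em class} of a vertex $v$ of $H_L$ are those of
its fibre. For an edge $e$ we put $m(e)=\min_{v\in e}m(v)$.
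\end{definition}

The vertices of an edge $(x,c)$ are associated with the $d+1$ fibres through
$p(x,c)$, so they lie in distinct classes. The next property follows from
Property~\ref{fibres}.

\begin{property}\label{harmonic}
For every line $\ell$ we have $\sum_{x\in\ell}1/m(x)=O(\log n)$. If $j$ is not
the direction of $\ell$, and $\ell_j(x)$ is the line of direction $j$ through
$x$, then $\sum_{x\in\ell}1/m(\ell_j(x),c)=O(\log n)$ for every symbol $c$.
\end{property}

\begin{definition}
A {\em box} is an ordered pair $(x,x')$ of cells that differ in every coordinate.
For $I\subseteq[d]$, its {\em corner} $x^I$ agrees with $x'$ on $I$ and with $x$
elsewhere. The function $Q_{x,x'}$ takes the value $(-1)^{|I|}$ at $x^I$, and
$0$ at the cells that are not corners. Two symbols belong to the same
{\em group} of the box if they occur in the lists of the same corners.
\end{definition}

Note that $Q_{x,x'}$ has sum zero on every line, and that the list of a corner is
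a union of at most $2^{2^d}$ groups.

\begin{property}\label{labels}
The labels can be chosen so that the following holds for every cell $x$.
\begin{itemize}
\item[(a)] For each line $\ell$ through $x$, we have
$\sum_{c\in L(x)}1/m(\ell,c)=O(\log n)$.
\item[(b)] If $m(x)\geq\log^2n$, then $p(x,c)$ is a leading point of the fibre of
$x$ for at least $\eta m(x)/2$ symbols $c\in L(x)$.
\item[(c)] For each group $P$ of each box $(x,x')$, we have
$\sum_{c\in P}w(x,c)\leq2\epsilon|P|/n+O(\log n/m(x))$.
\end{itemize}
\end{property}

\begin{proof}
Choose the labels independently and uniformly. For fixed $x$, the points $p(x,c)$
are then independent and uniform on the fibre of $x$. The sum in (a) has mean
$O(\log n)$ and terms in $[0,1]$. The number in (b) is binomial with mean at
least $\eta m(x)$. The sum in (c) has mean at most $\epsilon|P|/n$ and terms in
$[0,1/m(x)]$. There are $n^{O(1)}$ conditions, so the result follows from
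Chernoff's inequality and a union bound.
\end{proof}

From now on we fix such labels.

\section{Proof of the main theorem}

The proof has two steps. We first construct a fractional filling in which every
vertex has a constant part of its weight on entries whose other vertices come
later in the ordering. We then round it, one class at a time, and restore the
constraints exactly after each choice. A vertex of level $m$ will stay uncovered
with probability about $(\log^3n)/m$, and these probabilities add up to
$O(\log^4n)$ along a line.

Several ingredients have ancestors. The functions $Q_{x,x'}$ are fractional forms
of the swaps on $3$-cubes in \cite{CMP}. The ordering plays the role of a vortex
in iterative absorption \cite{GKLO}, although we use no absorbers. Rounding by a
martingale that respects linear constraints is familiar from discrepancy theory
\cite{LM}, and the final use of reserved symbols is as in \cite{MR}.

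Given a weighting of the edges of a hypergraph with ordered vertex classes, the
{\em load} of a vertex $v$ is the total weight of the edges containing $v$. Its
{\em backward load} is the total weight of those edges containing $v$ that also
contain a vertex of an earlier class. In $H_L$, only admissible entries
contribute to loads.

\begin{lemma}\label{weights}
There are a constant $\beta\in(0,1)$ and weights $z(x,c)$ on all entries,
admissible or not, such that:
\begin{itemize}
\item[(a)] $z(x,c)\geq1/(2n)$ for every entry, and $\sum_{x\in\ell}z(x,c)=1$ for
every slot $(\ell,c)$;
\item[(b)] $z(e)\leq2/m(v)$ for every edge $e$ and every $v\in e$;
\item[(c)] every cell $x$ has load $1+O(\log^2n/m(x))$;
\item[(d)] if $m(v)\geq\log^3n$, then $v$ has backward load at most $1-\beta$;
\item[(e)] if $m(v)\geq\log^3n$, then
$\sum_{e\ni v}z(e)/m(e)=O\big(1/m(v)+(\log n)/n\big)$.
\end{itemize}
\end{lemma}

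\begin{proof}
For a box $(x,x')$ and a symbol $c$ in the group $P$ of this box, let
$$\gamma(x,x',c)=w(x,c)-\min\Big\{\frac{2\epsilon}{n},\
\frac1{|P|}\sum_{c'\in P}w(x,c')\Big\}.$$
By Property~\ref{labels}(c),
\begin{equation}\label{groupsum}
0\leq\sum_{c\in P}\gamma(x,x',c)=O(\log n/m(x)).
\end{equation}
Define
$$z(y,c)=\frac1n+\frac1{(n-1)^d}\sum_{(x,x')}\gamma(x,x',c)\,Q_{x,x'}(y).$$
For each symbol, these weights have sum $1$ on every line. For each
$I\subseteq[d]$ there are exactly $(n-1)^d$ boxes with $x^I=y$. If $\E_I$ denotes
the average over these boxes, then
\begin{equation}\label{average}
z(y,c)=\frac1n+\sum_{I\subseteq[d]}(-1)^{|I|}\,\E_I\,\gamma(x,x',c).
\end{equation}
In this average, $x$ is uniform among the cells that differ from $y$ exactly on
$I$. If $I=\emptyset$, then $x=y$. Otherwise, after fixing all coordinates of $x$
but one in $I$, the cell $x$ is uniform on $n-1$ cells of a line. In that case
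Properties~\ref{wsum} and~\ref{harmonic} give
$$\E_I\,w(x,c)\leq2\epsilon/n\qquad\text{and}\qquad
\E_I\,\frac1{m(x)}=O\Big(\frac{\log n}n\Big).$$
The first estimate shows that $z(y,c)$ differs from $1/n+w(y,c)$ by at most
$2^d\cdot2\epsilon/n=1/(2n)$; that is,
\begin{equation}\label{sandwich}
w(y,c)+\frac1{2n}\leq z(y,c)\leq w(y,c)+\frac3{2n}.
\end{equation}
This proves (a), and also (b), because $\alpha\leq1/2$ and $m(v)\leq n$. For (c),
sum \eqref{average} over $c\in L(y)$. This list is a union of $O(1)$ groups of
each box involved, so \eqref{groupsum} and the second estimate show that the load
of $y$ is $1+O(\log n/m(y)+\log^2n/n)$.

Now let $m(v)\geq\log^3n$. An entry at $v$ whose point is a leading point of the
fibre of $v$ has weight at least $\alpha/(\kappa m(v))$, and it does not
contribute to the backward load of $v$. If $v$ is a slot, there are at least
$\eta m(v)$ such entries. If $v$ is a cell, there are at least $\eta m(v)/2$
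admissible ones. By (a) and (c), we obtain (d) with $\beta=\eta\alpha/(4\kappa)$.

For (e), the edges at $v$ with balanced points satisfy $m(e)\geq m(v)/\kappa$ and
have total weight $O(1)$. The other edges have weight at most $2/n$, so they
contribute at most
$$\frac2n\sum_{e\ni v}\sum_{u\in e}\frac1{m(u)}
\leq\frac2{m(v)}+O\Big(\frac{\log n}n\Big),$$
by Properties~\ref{harmonic} and~\ref{labels}(a).
\end{proof}

The rounding step applies to general linear hypergraphs. A {\em loop} is an edge
with one vertex, and a {\em fractional perfect matching} is a non-negative
weighting in which all loads equal $1$. We call it {\em $K$-padded} if every
vertex $v$ has a loop whose weight is at least $K$ times the weight of each other
edge containing $v$.

\begin{lemma}\label{rounding}
For all $q\geq2$ and $\beta\in(0,1)$ there is a constant $C$ with the following
property. Let $H$ be a linear hypergraph on $N\geq2$ vertices, with edges of size
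at most $q$ and ordered vertex classes $V_1,\dots,V_J$, such that no edge has two
vertices in one class. Let $s\geq\log N$ and $K\geq CJs\log N$. Let $z_0$ be a
$K$-padded fractional perfect matching of $H$ in which all backward loads are at
most $1-\beta$. Then there is a random perfect matching $M$ of $H$, which may use
loops, such that every set $F$ of at most $s$ edges satisfies
$$\Prob(F\subseteq M)\leq2\exp(|F|^2/s)\prod_{f\in F}z_0(f).$$
\end{lemma}

\begin{proof}
In this proof, implied constants depend only on $q$ and $\beta$. Delete the edges
of weight zero; no loop is among them. Put $B=2(2/\beta)^q$. For a real function
$\psi$ on the vertices and an edge $f$, write $\psi(f)=\sum_{v\in f}\psi_v$.

\medskip\noindent
{\em Step 1: selecting one edge.}
Let $z$ be any positive $K/(2B)$-padded fractional perfect matching of a linear
hypergraph with edges of size at most $q$. Let $z_v$ be the weight of the loop at
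$v$. Put $a_{uv}=z(f)$ if $u$ and $v$ are distinct vertices of an edge $f$, and
$a_{uv}=0$ otherwise. For a set $U$ of at most $q$ vertices, let
$a^U_v=\sum_{u\in U}a_{uv}$. Then
\begin{equation}\label{basic}
a^U_v=O(z_v/K),\qquad\sum_va^U_v\leq q^2,\qquad
\sum_v\frac{(a^U_v)^2}{z_v}=O(1/K).
\end{equation}
By the Cauchy--Schwarz inequality, every function $\psi$ satisfies
\begin{equation}\label{cs}
\sum_va^U_v|\psi_v|=O(K^{-1/2})\Big(\sum_vz_v\psi_v^2\Big)^{1/2}.
\end{equation}

Fix an edge $e$. By linearity, a vertex $v\notin e$ loses exactly the weight
$a^e_v$ when the edges meeting $e$ are removed. Let $\psi^e$ vanish on $e$ and
satisfy
\begin{equation}\label{repair}
\sum_{f\ni v,\ f\cap e=\emptyset}z(f)\psi^e(f)=a^e_v\qquad\text{for all }v\notin e.
\end{equation}
This system has a unique solution, since the loops make its quadratic form
$\sum_{f\cap e=\emptyset}z(f)\psi(f)^2$ positive definite. Define
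$$z^e(f)=\begin{cases}
1&\text{if }f=e,\\
0&\text{if }f\neq e\text{ and }f\cap e\neq\emptyset,\\
z(f)(1+\psi^e(f))&\text{if }f\cap e=\emptyset.
\end{cases}$$
All loads of $z^e$ equal $1$. We claim that, for all $e$, all vertices $v$ and all
edges $g$,
\begin{equation}\label{key}
\psi^e_v=O(1/K)\qquad\text{and}\qquad
\sum_{e:\ e\cap g=\emptyset}z(e)\psi^e(g)^2=O(1/K).
\end{equation}

Let $W=\sum_{f\cap e=\emptyset}z(f)\psi^e(f)^2$, so that
$W\geq\sum_vz_v(\psi^e_v)^2$. Multiplying \eqref{repair} by $\psi^e_v$, summing,
and using \eqref{cs}, we get $W=O(K^{-1/2})W^{1/2}$. Hence $W=O(1/K)$. Now
\eqref{repair}, together with \eqref{cs} for $U=\{v\}$, gives
$$(1-a^e_v)|\psi^e_v|\leq a^e_v+\sum_ua_{uv}|\psi^e_u|=O(1/K),$$
which proves the first part of \eqref{key}.

For the second part, use the inner product
$\langle\phi,\psi\rangle=\sum_fz(f)\phi(f)\psi(f)$. Let $h$ be the function with
$\langle h,\psi\rangle=\psi(g)$ for all $\psi$. Since all loads are $1$, this
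means that
\begin{equation}\label{green}
h_u+\sum_va_{uv}h_v=\mathbf 1_g(u)\qquad\text{for all }u.
\end{equation}
The function $h'=h-\mathbf 1_g$ satisfies
$\langle h',\psi\rangle=-\sum_va^g_v\psi_v$ for all $\psi$. Taking $\psi=h'$ and
using \eqref{cs}, we obtain $\langle h',h'\rangle=O(1/K)$. As
$\langle\mathbf 1_g,\mathbf 1_g\rangle\leq q^2$, we also have
$\langle h,h\rangle=O(1)$.

Let $e$ be disjoint from $g$, and split the sum
$\psi^e(g)=\sum_fz(f)h(f)\psi^e(f)$ into two parts. By \eqref{repair} and
\eqref{green}, the edges $f$ disjoint from $e$ contribute
$$\sum_{v\notin e}h_va^e_v=-h(e)-(|e|-1)z(e)h(e),$$
and here $h(e)=h'(e)$. The edges meeting $e$ have total weight at most $q$, and
$\psi^e(f)=O(1/K)$. Therefore
$$\psi^e(g)^2=O\Big(h'(e)^2+K^{-2}\sum_{f:\ f\cap e\neq\emptyset}z(f)h(f)^2\Big).$$
Multiply by $z(e)$ and sum over $e$. The result is
$O(\langle h',h'\rangle+K^{-2}\langle h,h\rangle)=O(1/K)$, which proves
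\eqref{key}.

\medskip\noindent
{\em Step 2: the process.}
We maintain a matching $M$ and a fractional perfect matching $z$ of the
{\em surviving} hypergraph, which is induced by the vertices not covered by $M$.
Initially $M$ is empty and $z=z_0$. There are $J$ phases of
$T=\lceil6N\log N\rceil$ steps each. In phase $j$, the uncovered vertices of $V_j$
are called {\em active}. In each step we pick one of the $N$ vertices uniformly,
say $v$, and toss a fair coin. If $v$ is not active, nothing happens. Otherwise
we proceed as follows, with $z^e$ computed in the surviving hypergraph.
\begin{itemize}
\item On heads, choose an edge $e\ni v$ with probability $z(e)$, add it to $M$,
and replace $z$ by $z^e$.
\item On tails, replace $z$ by $z-\sum_{e\ni v}z(e)(z^e-z)$.
\end{itemize}
Both moves preserve the loads, and the expected change of every weight is zero.
The second move does not change the weights of the edges containing $v$.

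The {\em forward load} of an uncovered vertex is $1$ minus its backward load. We
halt, and say that the process {\em fails}, as soon as one of the following
occurs:
\begin{itemize}
\item[(1)] a surviving edge $g$ has weight outside $[z_0(g)/2,Bz_0(g)]$;
\item[(2)] an uncovered vertex has forward load less than $\beta/2$;
\item[(3)] a phase ends while some vertex is still active.
\end{itemize}
Before failure, $z$ is $K/(2B)$-padded, so Step 1 applies to every step that is
taken. If the process does not fail, it ends with a perfect matching.

\medskip\noindent
{\em Step 3: failure has probability at most $1/2$.}
We follow two kinds of quantities $\Phi$, each with a vertex set $U$. Either
$\Phi=z(g)$ and $U=g$ for an edge $g$, or $\Phi$ is the forward load of a vertex
$u$ and $U=\{u\}$. In both cases $\Phi$ is the weight of a family of edges that
all contain $U$. Let $\rho$ be the relative change of $\Phi$ in a step if all of
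$U$ is uncovered after that step, and let $\rho=0$ otherwise.

Condition on the history before a step, and assume that all of $U$ is uncovered.
For an edge $e$ disjoint from $U$, let $\rho^e$ be the value of $\rho$ when $e$
is selected. Then
\begin{equation}\label{rho}
\rho^e=O(1/K)\qquad\text{and}\qquad
\sum_{e:\ e\cap U=\emptyset}z(e)(\rho^e)^2=O(1/K).
\end{equation}
For the first kind of quantity this is \eqref{key}. For the second kind,
$$|\rho^e|\leq\sum_g\frac{z(g)}\Phi|\psi^e(g)|+\frac{a^e_u}\Phi,$$
where $g$ runs over the edges of the family that are disjoint from $e$. Here
\eqref{rho} follows from \eqref{key} and convexity, since $\Phi\geq\beta/2$,
$a^e_u=O(1/K)$ and $\sum_ez(e)a^e_u\leq q$.

Suppose that an active vertex $v$ is picked. If $v\in U$, then $\rho=0$. If
$v\notin U$, then no edge of the family contains $v$. For the second kind this
holds because the earlier classes are covered, so that in an edge containing $u$
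and $v$ the vertex $v$ is the earlier one. Thus selecting an edge $e\ni v$ that
meets $U$ would destroy the whole family. These edges have total weight $a^U_v$,
so on tails
$$\rho=a^U_v-\sum_{e\ni v,\ e\cap U=\emptyset}z(e)\rho^e.$$
Each edge has at most one active vertex. It follows from \eqref{basic} and
\eqref{rho} that
\begin{equation}\label{moments}
\rho=O(1/K),\qquad\E\rho^2=O\Big(\frac1{KN}\Big),\qquad
\E\rho=\pi(U):=\frac1{2N}\sum_{v\notin U\text{ active}}a^U_v.
\end{equation}
In particular, the weights of surviving edges stay positive. Note that
$0\leq\pi(g)\leq\sum_{u\in g}\pi(\{u\})$.

By \eqref{moments}, $\log(1+\rho)$ has conditional mean $\pi(U)+O(1/(KN))$. Over
all $JT$ steps, these error terms and the conditional variances both add up to
$O(J\log N/K)$. Freedman's inequality \cite{Freedman} says that a martingale with
increments bounded by $b$ and total conditional variance at most $\sigma^2$ ever
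moves distance $a$ from its start with probability at most
$2\exp(-a^2/(2\sigma^2+2ab))$. Apply it with $a=1/4$ to each of the $O(N^2)$
quantities. Since $K\geq CJ\log^2N$, we find for large $C$ that, with probability
at least $3/4$,
$$\Big|\log(\Phi/\Phi_0)-\sum\pi(U)\Big|\leq\frac12$$
for every quantity and at all times at which all of $U$ is uncovered, up to and
including the time of halting. Here $\Phi_0$ is the initial value and the sum is
over the steps taken so far.

On this event $\Phi>\Phi_0/2$, which excludes (2) and the lower violation in (1).
A forward load starts at $\beta$ or more and never exceeds $1$. Hence
$\sum\pi(\{u\})\leq\log(1/\beta)+1/2$ as long as $u$ is uncovered. For a surviving
edge $g$ we obtain
$$\log(z(g)/z_0(g))\leq q\big(\log(1/\beta)+1/2\big)+1/2<\log B,$$
so (1) does not occur. Finally, the probability that some vertex is never picked
together with heads during its phase is at most $N(1-1/(2N))^T\leq1/4$.

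\medskip\noindent
{\em Step 4: the probability of containing $F$.}
We may assume that the edges of $F$ are pairwise disjoint. Let
$Z=\prod_{f\in F}z(f)$, where selected edges have weight $1$ and destroyed edges
have weight $0$. Suppose that $Z>0$ before a step, and let $F'$ be the set of
surviving edges of $F$. If $\sigma_f$ is the relative change of $z(f)$ in the
step, then $\E\sigma_f=0$. So the expected relative change of $Z$ is $\E\Delta$,
where
$$\Delta=\prod_{f\in F'}(1+\sigma_f)-1-\sum_{f\in F'}\sigma_f.$$
There are three kinds of outcomes, and each contributes $O(|F|^2/(KN))$ to
$\E\Delta$. Recall that $|F|/K$ is small, and that an edge $e$ is selected with
probability at most $z(e)/N$.
\begin{itemize}
\item If all edges of $F'$ survive, then
$|\Delta|\leq(\sum_f|\sigma_f|)^2\leq|F|\sum_f\sigma_f^2$, and we apply
\eqref{moments}.
\item If an edge $e\in F'$ is selected, then $\Delta=O(|F|/(Kz(e)))$ by
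\eqref{key}. There are at most $|F|$ such edges.
\item If an edge outside $F'$ is selected and meets $i\geq1$ edges of $F'$, then
$\Delta=i-1+O(|F|/K)$. Such edges have total weight at most $q|F|$. Moreover
$i-1\leq\binom i2$, and two given edges of $F'$ are both met by at most $q^2$
edges, each of weight $O(1/K)$.
\end{itemize}
For large $C$, the final value of $Z$ therefore has expectation at most
$$\exp\big(O(|F|^2J\log N/K)\big)\prod_{f\in F}z_0(f)
\leq\exp(|F|^2/s)\prod_{f\in F}z_0(f).$$
We have $Z\geq0$ always, and $Z=1$ if $F\subseteq M$. Conditioning on the event
that the process does not fail completes the proof.
\end{proof}

We now combine the two lemmas, in a form that will also serve in Section 4.

\begin{lemma}\label{combined}
Let $z$ and $\beta$ be as in Lemma~\ref{weights}. Let $s\geq(2d+1)\log n$ and
$R\geq C_0s\log^2n$, where $C_0$ is a sufficiently large constant. Let $\tilde z$
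be a weighting of the edges of $H_L$ with $0\leq\tilde z\leq(1+\beta/2)z$, in
which every vertex $v$ with $m(v)>R$ has load at most $1+R/(2m(v))$. Call $v$
{\em tight} if $m(v)\leq R$ or its load is at least $1-R/(2m(v))$.

Then there are a weighting $z'\leq\tilde z$ with loads at most $1$, numbers
$$\tau(v)=O\big(R/m(v)+R(\log n)/n\big),$$
and a random matching $M$ of $H_L$ with the following property. For every set $F$
of edges and every set $U$ of tight vertices with $|F|+|U|\leq s$,
$$\Prob(F\subseteq M\text{ and }M\text{ covers no vertex of }U)
\leq2\exp\Big(\frac{(|F|+|U|)^2}s\Big)\prod_{f\in F}z'(f)\prod_{v\in U}\tau(v).$$
\end{lemma}

\begin{proof}
Put $z'(e)=\tilde z(e)\max\{0,1-R/m(e)\}$. If $m(v)\leq R$, then $v$ now has load
$0$. If $m=m(v)>R$, then $v$ has load at most
$$(1+R/(2m))(1-R/m)\leq1-R/(2m),$$
its backward load is at most $(1+\beta/2)(1-\beta)\leq1-\beta/2$, and its edges
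have weight at most $3/m$. Add a loop at each vertex to bring its load up to $1$.
This gives an $R/6$-padded fractional perfect matching. By
Lemma~\ref{weights}(e), the loop at a tight vertex $v$ has weight
$O(R/m(v)+R(\log n)/n)$. There are at most $n^{2d+1}$ vertices and $O(\log n)$
classes, so we may apply Lemma~\ref{rounding} and then discard the loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{combined} with $\tilde z=z$, $s=\lceil(2d+1)\log n\rceil$ and
$R=C_0s\log^2n$. By Lemma~\ref{weights}(a) and (c), the hypotheses hold and all
cells are tight. By Property~\ref{harmonic}, the sum of $\tau$ over the cells of
any line is at most some $\mu=O(\log^4n)$. So the expected number of $s$-sets of
uncovered cells in a line is at most $2e^s\mu^s/s!$. A line with at least
$s+e^2\mu$ uncovered cells contains at least $(e^2\mu)^s/s!$ such sets, and by
Markov's inequality this has probability at most $2e^{-s}$. There are $dn^{d-1}$
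lines. We conclude that there is an integer $r=\Theta(\log^4n)$ such that any
lists of size $n$ admit a partial filling with at most $r$ empty cells in each
line.

Now consider the lists in the theorem. Lists of size $dn$ can be filled greedily,
so we may assume that $n$ is large. By increasing $n$ by less than $d!$ and giving
the new cells arbitrary lists, we may also assume that $n$ is coprime to $d!$.
Shorten all lists to $n+4dr$ symbols, and reserve each symbol independently with
probability $2dr/(n+4dr)$. By Chernoff's inequality, there is an outcome in which
every list has between $dr$ and $4dr$ reserved symbols. Using $n$ unreserved
symbols from each list, take a partial filling with at most $r$ empty cells in
each line. An empty cell shares a line with fewer than $dr$ other empty cells, so
the empty cells can be filled greedily with reserved symbols.
\end{proof}

\section{Proof of the packing theorem}

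In this section we prove Theorem~\ref{packing}. A sequence of $k$ disjoint
fillings is a filling of an array with one more dimension, in which every symbol
of every list must be used. We can therefore no longer reserve symbols. Instead
we reserve pairs of a layer and a symbol, and complete the filling along
augmenting paths.

Lists of size $2d(n-1)$ always suffice \cite[Theorem 3]{CCDK1}, so we may assume
that $n$ is large. If the conclusion holds for one value of $k$, then it holds
for all larger values, by removing one filling at a time. Hence it is enough to
treat one integer $k=n+O(\log^{10}n)$ that is coprime to $(d+1)!$ and satisfies
$k-n\geq2\log^{10}k$. We use the parameters
$$\Lambda=\log k,\quad s=\Lambda^3,\quad R=\Lambda^{23/4},\quad D=\Lambda^{10},
\quad\delta=\Lambda^{-2},\quad h=6\lceil\Lambda\rceil.$$

Regard the given cube as a subcube $Y$ of $\Z_k^d$, and give the cells outside $Y$
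arbitrary lists of size $k$. We apply Sections 2 and 3 to the cube $\Z_k^{d+1}$,
where the cell $(y,i)$, with $y\in\Z_k^d$ and $i\in\Z_k$, has the list $L(y)$. We
call $i$ a {\em layer} and the line $\{y\}\times\Z_k$ a {\em file}. We write
$[y,c]$ for the slot formed by this file and the symbol $c$.

Let $\Gamma$ contain each pair of a layer and a symbol independently with
probability $D/k$. For $y\in Y$, let $\Gamma_y$ be the bipartite graph that
$\Gamma$ induces between $\Z_k$ and $L(y)$. By Chernoff's inequality and the
matrix Bernstein inequality \cite{Tropp}, with probability $1-o(1)$ all degrees in
all the $\Gamma_y$ are $D+O(\sqrt{D\Lambda})$, and each biadjacency matrix $A_y$
is within $O(\sqrt{D\Lambda})$ of its mean in operator norm. In particular,
\begin{equation}\label{expander}
\text{all degrees in }\Gamma_y\text{ are }(1\pm\delta)D,\qquad
\|A_y/D-\mathbf 1\mathbf 1^{T}/k\|\leq\delta.
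\end{equation}

For an edge $e=((y,i),c)$, put $\tilde z(e)=z(e)/(1-D/k)$ if $y\in Y$ and
$(i,c)\notin\Gamma$, and $\tilde z(e)=0$ otherwise. A line that is not a file has
at least $k-n\geq2D$ cells $(y,i)$ with $y\notin Y$. By Lemma~\ref{weights}(a),
its slots therefore have load at most $1$.

Next let $v$ be a cell $(y,i)$ or a slot $[y,c]$, where $y\in Y$ and $c\in L(y)$,
and suppose that $m=m(v)>R$. The load of $v$ is a sum of independent terms in
$[0,3/m]$, with mean $1+O(\Lambda^2/m)$ and variance $O(D/(km))=O(D/m^2)$. By
Bernstein's inequality, with probability $1-o(1)$ all these loads are
$$1+O(\sqrt{D\Lambda}/m)=1+o(R/m).$$
Cells and slots of files outside $Y$, and slots $[y,c]$ with $c\notin L(y)$, have
load $0$.

Fix $\Gamma$ with these properties. Then Lemma~\ref{combined} applies, and all
$(y,i)$ and $[y,c]$ with $y\in Y$ and $c\in L(y)$ are tight. For $y\in Y$, the
resulting matching $M$ defines a matching $M_y$ between $\Z_k$ and $L(y)$ that
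uses no pair in $\Gamma$. A layer or symbol not covered by $M_y$ is {\em free} at
$y$. For a layer or symbol $v$, let $X_j(y,v)$ be $D^{-j}$ times the number of
paths of length $2j$ from a free vertex to $v$ whose edges lie alternately in
$\Gamma_y$ and $M_y$. For a symbol outside $L(y)$ this number is $0$.

\begin{lemma}\label{congestion}
The matching $M$ can be chosen so that:
\begin{itemize}
\item[(a)] at each $y\in Y$ there are $O(R\Lambda)$ free layers;
\item[(b)] $\sum_{y\in\ell}X_j(y,v)=O(R\Lambda^2)$ for every line $\ell$ of $Y$,
every layer or symbol $v$, and every $0\leq j\leq h$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=\lceil(2d+3)\Lambda\rceil$. By Properties~\ref{harmonic}
and~\ref{labels}(a), the sum of $\tau$ over the cells $(y,i)$ and the slots
$[y,c]$, $c\in L(y)$, of one file is $O(R\Lambda)$. Counting $t$-sets of uncovered
cells, as in the proof of Theorem~\ref{main}, shows that (a) holds with
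probability $1-o(1)$.

Fix $\ell$, $v$ and $j$. For $y\in\ell$, let $m_y$ be the level of the cell or slot
that $v$ defines in the file of $y$. By Property~\ref{harmonic},
$\sum_{y\in\ell}1/m_y=O(\Lambda)$. A path that could be counted by $X_j(y,v)$
requires its first vertex to be free and $j$ specified edges to lie in $M$. Give
it the weight $D^{-j}$, multiplied by the value of $\tau$ at that vertex and the
values of $z'$ on those edges. Let $\mu_y$ be the total weight of these paths.

If $j=0$, then $\sum_y\mu_y=O(R\Lambda)$. If $j\geq1$, the choice of the first
vertex contributes a factor $O(R\Lambda)$ to $\mu_y$. Each step in $\Gamma_y$
contributes at most $1+\delta$, each matching edge but the last contributes at
most $1$, and the last contributes at most $3/m_y$. Thus
$\mu_y=O(R\Lambda/m_y)$. In both cases $\sum_y\mu_y=O(R\Lambda^2)$.

Paths at distinct cells $y$ involve distinct edges and free vertices. So we may
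apply Lemma~\ref{combined} to $t$ such paths, with $|F|+|U|\leq(h+1)t$. Since
$(h+1)^2t^2/s=O(t)$, we obtain
$$\E\sum_{Y'\subseteq\ell,\ |Y'|=t}\ \prod_{y\in Y'}X_j(y,v)\leq\frac{\mu^t}{t!}
\qquad\text{for some }\mu=O(R\Lambda^2).$$
Counting paths backwards from $v$ shows that $X_j(y,v)\leq(1+\delta)^j\leq2$. So
if $\sum_yX_j(y,v)\geq2t+e\mu$, then the sum inside the expectation is at least
$(e\mu)^t/t!$. This has probability at most $e^{-t}\leq k^{-2d-3}$, and there are
at most $k^{2d+2}$ choices of $(\ell,v,j)$.
\end{proof}

Fix such a matching $M$. For each $y\in Y$, extend $M_y$ arbitrarily to a
bijection $\sigma_y:\Z_k\to L(y)$.

\begin{lemma}\label{paths}
For every $y\in Y$ and every layer $i$ that is free at $y$, one can choose a path
from $i$ to $\sigma_y(i)$, with edges alternately in $\Gamma_y$ and $M_y$, so that:
\begin{itemize}
\item[(a)] paths chosen at the same cell are vertex-disjoint;
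\item[(b)] paths chosen at distinct cells of a line of $Y$ share no pair in $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $y$, and define a matrix $S$ on the layers by $S(u,u')=1/D$ if
$(u,\sigma_y(u'))\in\Gamma$, and $S(u,u')=0$ otherwise. By \eqref{expander}, for
$1\leq j\leq h$ the row and column sums of $S^j$ are $1+o(1)$, and its entries are
at most $2/D$. If $b_j$ is a fixed row of $S^j$, then \eqref{expander} also gives
$$\big\|b_{j+1}-\|b_j\|_1\mathbf 1^T/k\big\|_2\leq\delta\|b_j\|_2.$$
By iteration, $\|b_j\|_2=O(k^{-1/2})$ for $h/6-1\leq j\leq h$, and hence
$\|b_j-\mathbf 1^T/k\|_2=o(k^{-1/2})$ for $h/6\leq j\leq h$. The same holds for
columns. Multiplying a row by a column, we see that
\begin{equation}\label{mixing}
\text{all entries of }S^j\text{ are }(1+o(1))/k\quad\text{for }h/3\leq j\leq h.
\end{equation}

Let $i$ be a free layer. Give weight $D^{-h}$ to each closed walk
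$i=u_0,u_1,\dots,u_h=i$ along non-zero entries of $S$. The total weight is
$(1+o(1))/k$. By \eqref{mixing}, the walks that have a given layer $u$ among
$u_1,\dots,u_{h-1}$ have weight at most
\begin{equation}\label{visit}
\sum_{j=1}^{h-1}S^j(i,u)S^{h-j}(u,i)=O\Big(\frac h{kD}\Big).
\end{equation}
If $a,b,c$ are positive integers with sum $h$, then one of them is at least $h/3$,
and so $\sum_uS^a(i,u)S^b(u,u)S^c(u,i)=O(1/(kD))$. Thus the walks with a
repetition among $u_1,\dots,u_{h-1}$ have weight $O(h^2/(kD))$.

Call a walk {\em good} if $u_1,\dots,u_{h-1}$ are distinct and not free. By
Lemma~\ref{congestion}(a), the good walks have total weight at least $1/(2k)$.
Each of them gives an alternating path
$$i,\ \sigma_y(u_1),\ u_1,\ \sigma_y(u_2),\ \dots,\ u_{h-1},\ \sigma_y(i).$$
Choose one of these paths uniformly, independently for all pairs $(y,i)$.

Say that two paths {\em conflict} if together they violate (a) or (b). We show
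that any fixed possible path conflicts with $o(1)$ of the other chosen paths in
expectation. Two paths at the same cell meet only if they share an inner layer.
By \eqref{visit} and Lemma~\ref{congestion}(a), the expected number of such
conflicts is $O(R\Lambda h^2/D)=o(1)$.

Now fix $(u,c)\in\Gamma$ and $0\leq j<h$. A path whose $(j+1)$st edge in $\Gamma$
is $(u,c)$ consists of this edge, an initial part of length $2j$, and a final part
of length $2(h-1-j)$. Apply \eqref{mixing} to the longer part, and sum the weights
of the shorter part over the free layers $i$. This shows that the expected number
of such chosen paths at $y$ is at most
$$\frac4D\big(X_j(y,u)+X_{h-1-j}(y,c)\big).$$
By Lemma~\ref{congestion}(b), the expected number of chosen paths that use $(u,c)$
at the cells of a given line is $O(hR\Lambda^2/D)$. A path has $h$ edges in
$\Gamma$, and its cell lies on $d$ lines. So the expected number of its conflicts
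of the second kind is $O(h^2R\Lambda^2/D)=O(\Lambda^{-1/4})$.

For every two conflicting paths, consider the event that both are chosen. Each
event depends on two of the independent choices, and the events that depend on a
given choice have total probability $o(1)$. The asymmetric form of the Lov\'asz
Local Lemma \cite{MRbook} says that all events can be avoided if each has
probability at most $1/8$ and the events on which it depends have total
probability at most $1/4$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
Augment each $M_y$ along the paths from Lemma~\ref{paths}. By part (a), this
gives a perfect matching between the layers and $L(y)$. For each layer $i$, place
in every cell $y\in Y$ the symbol matched to $i$ at $y$. Two cells of a line do not
use the same pair $(i,c)$: for pairs outside $\Gamma$ this holds because $M$ is a
matching, and for pairs in $\Gamma$ it holds by part (b). Hence each layer gives an
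$L$-filling, and these $k$ fillings are pairwise disjoint.
\end{proof}

\end{document}
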